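\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{corollary}{Corollary}[section]
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\H{\mathbb{H}}
\def\T{\mathbb{T}}
\def\e{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Closed geodesics and non-spherical soap bubbles\\ in nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract} {\small We show that a homogeneous Riemannian manifold diffeomorphic to a Euclidean space can contain a closed geodesic, and even one that locally minimizes length among loops. The examples are simply connected nilpotent Lie groups. Closed geodesics occur in step three and do not occur in step two. We also show that Alexandrov's soap bubble theorem fails in such groups, both for the Riemannian mean curvature and for the horizontal mean curvature of a left-invariant contact structure.}

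\section{Introduction}

For $a,z\in\C^3$ put
\begin{align*}
a\cdot z&=(a_1+z_1,\;a_2+z_2,\;a_3+z_3+18\,\bar a_1z_2),\\
\kappa(a,z)&=\im\left(9\bar a_1z_1+8\bar a_2z_2-\bar a_1z_3-9\bar a_1^2z_2\right).
\end{align*}
For $m\geq1$ let $G_m$ be the space $(\C^3)^m\times\R=\R^{6m+1}$, with points $(z^1,\dots,z^m,t)$ and with the law
\begin{equation}\label{law}
(a,\tau)\circ(z,t)=\Big(a^1\cdot z^1,\dots,a^m\cdot z^m,\;\tau+t-\sum_{j=1}^m\kappa(a^j,z^j)\Big).
\end{equation}
This is a nilpotent Lie group of step three. Like the Heisenberg group $\H^n$, it has a left-invariant contact form whose Reeb field $\partial_t$ is central. To write it down, consider on $\C^3$ the forms
\begin{equation}\label{forms}
\begin{gathered}
\zeta_1=dz_1,\qquad \zeta_2=dz_2,\qquad \zeta_3=dz_3-18\,\bar z_1dz_2,\\
\alpha=\im\left(9\bar z_1dz_1+8\bar z_2dz_2-\bar z_1dz_3+9\bar z_1^2dz_2\right),
\end{gathered}
\end{equation}
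and mark their copies on the $j$-th factor with a superscript $j$. The contact form is $\theta=dt+\sum_j\alpha^j$. For $0<\Lambda<\infty$ we have the left-invariant Riemannian metrics
\begin{equation}\label{metric}
g_\Lambda=\sum_{j=1}^m\left(|\zeta^j_1|^2+|\zeta^j_2|^2+|\zeta^j_3|^2\right)+\Lambda\,\theta^2 ,
\end{equation}
and we write $g_\infty$ for the subRiemannian metric they induce on $\ker\theta$.

We use these groups to answer two questions about a homogeneous space $X$ diffeomorphic to $\R^N$.
\begin{itemize}
\item[(A)] Can $X$ contain a non-constant closed geodesic?
\item[(B)] Must a connected closed embedded hypersurface of $X$ with constant mean curvature be a topological sphere?
\end{itemize}

For Riemannian metrics (A) is an old question. To our recollection it is due to Toponogov, although we have not been able to check this attribution; see \cite{NRS} for a survey of geodesics on homogeneous spaces. The results we know all exclude closed geodesics. In non-positive curvature this follows from the Cartan--Hadamard theorem. Bravo-Doddoli \cite{BD} excluded periodic geodesics in the subRiemannian jet spaces, and Le Donne and Paddeu \cite{LP} excluded periodic normal geodesics in all subFinsler Carnot groups.

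Question (B) asks how far Alexandrov's theorem \cite{A} extends. The answer is positive in Euclidean and hyperbolic spaces and in ${\rm Sol}_3$, by the reflection method (see \cite{DM} for the last case). It is conjectured to be positive for every Riemannian $X$ of dimension three \cite{MP}, where the spheres themselves have been classified \cite{MMPR}. In the subRiemannian group $\H^1$, Ritor\'e and Rosales \cite{RR} proved that the compact connected $C^2$ critical points of the perimeter under a volume constraint are Pansu spheres. For $\H^n$ with $n\geq2$, Chen, Kao and Lien \cite{CKL} recently obtained the same conclusion for stable critical points. We know of no earlier closed geodesic as in (A), and of no earlier counterexample to (B).

\vskip 0.3cm

Our method has a parallel in the characterization of the gauge spheres of $\H^n$ by Guidi, Martino and Tralli \cite{GMT}. They work along a distinguished family of curves and proceed in two steps. A first integral shows that the motion is periodic up to vertical translations. They then compute the vertical displacement over one period, which we call the \emph{drift}. The drift turns out to have a strict sign, so these curves cannot stay in a compact set. We apply two similar steps to geodesics, with the opposite aim. In step three the drift can contain terms of different homogeneity, and these can cancel.

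\begin{theorem}\label{thmgeo}
For every $\Lambda\in[\frac13,\infty]$ the space $(G_1,g_\Lambda)$, which is diffeomorphic to $\R^7$, contains a non-constant closed geodesic. For $\Lambda=\frac13$ one such geodesic is
\begin{equation}\label{explicit}
\gamma(s)=\left(e^{is},\ \tfrac12e^{2is},\ 19e^{is},\ 0\right).
\end{equation}
In a simply connected nilpotent group of step at most two, no left-invariant Riemannian or subRiemannian metric has a non-constant closed normal geodesic.
\end{theorem}

The same circle gives a negative answer to (B). In the subRiemannian case we use a product of two copies of it, and the curvature is the horizontal one (Definition \ref{defH}).

\begin{theorem}\label{thmcmc}
There is $H_0>0$ such that, for every $H\geq H_0$,
\begin{itemize}
\item[(i)] the Riemannian group $(G_1,g_{1/3})$ contains a smooth embedded hypersurface of constant mean curvature $H$ diffeomorphic to $S^1\times S^5$;
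\item[(ii)] the contact subRiemannian group $(G_2,g_\infty)$ contains a smooth embedded hypersurface of constant horizontal mean curvature $H$, without characteristic points, diffeomorphic to $S^1\times S^1\times S^{10}$.
\end{itemize}
\end{theorem}

One could still expect that every loop in a contractible homogeneous space can be shortened continuously to a point. This fails too. Here we require a large family of drifts to vanish at once, and this forces the area swept by a loop to be close to an integer.

\begin{theorem}\label{thmmin}
For every $C>1$ there is a simply connected nilpotent Lie group, with a left-invariant Riemannian metric, that contains a non-constant closed geodesic $\gamma$ with the following properties. It minimizes length among all loops uniformly close to it, and it cannot be deformed to a point through loops of length at most $C$ times its own.
\end{theorem}

These results do not decide (B) in dimension three or in the Heisenberg groups, and we do not claim that seven is the least dimension for (A).

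Section \ref{sec2} fixes the definitions, computes the drift and treats step two. Section \ref{sec3} contains the proofs of the three theorems, in the order in which they are stated. Corollary \ref{cor} extends Theorem \ref{thmgeo} to higher dimensions and steps, and to compact quotients.

\section{Definitions and preliminaries}\label{sec2}

Let us first justify what was said about $G_m$. By direct substitution, the map $z\mapsto a\cdot z$ preserves $\zeta_1,\zeta_2,\zeta_3$ and pulls $\alpha$ back to $\alpha+d_z\kappa(a,z)$. So the map $(z,t)\mapsto(a,\tau)\circ(z,t)$ is a diffeomorphism that preserves the coframe $\{\zeta_i^j,\theta\}$ and sends the origin to $(a,\tau)$. A diffeomorphism of a connected manifold that preserves a coframe is determined by its value at one point. Hence \eqref{law} is a group law and the coframe is left-invariant. The Haar measure is the Lebesgue measure. The structure equations
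\begin{equation}\label{struct}
\begin{gathered}
d\zeta_1=d\zeta_2=0,\qquad d\zeta_3=-18\,\bar\zeta_1\wedge\zeta_2,\\
d\alpha=\im\left(9\bar\zeta_1\wedge\zeta_1+8\bar\zeta_2\wedge\zeta_2-\bar\zeta_1\wedge\zeta_3\right)
\end{gathered}
\end{equation}
show that $G_m$ has step three. They also show that $d\alpha$ is non-degenerate, so that $\theta$ is a contact form.

We treat a Riemannian metric as a subRiemannian metric for which all vectors are horizontal. The horizontal space is always assumed to be bracket generating. We write $\nabla_Hf$ for the horizontal gradient of a function $f$.

\begin{definition}[geodesics]
A geodesic is a normal geodesic, that is, the projection of a trajectory of the Hamiltonian given by half the cometric. It is closed if it is periodic.
\end{definition}

For Riemannian metrics this is the usual notion. In all cases, short arcs of a geodesic minimize length, and a geodesic is a critical point of the energy in every smooth family of horizontal curves with the same endpoints (see \cite{M}).

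\begin{definition}[mean curvature]\label{defH}
Let $\Sigma=\{f=0\}$ bound the domain $\{f<0\}$, with $df\neq0$ on $\Sigma$. A point of $\Sigma$ is characteristic if $\nabla_Hf=0$ there. At the other points the (horizontal) mean curvature is
$$H_\Sigma=\dv\frac{\nabla_Hf}{|\nabla_Hf|},$$
where the divergence is taken with respect to the Haar measure.
\end{definition}

For a left-invariant Riemannian metric, $H_\Sigma$ is the sum of the principal curvatures.

The rotations
$$R_sz=(e^{is}z_1,\ e^{2is}z_2,\ e^{is}z_3)$$
preserve $\alpha$ and multiply each $\zeta_i$ by a unit complex number. They therefore define an isometric action of the torus $\T^m$ on $G_m$, one circle for each factor. Let $K$ be the generator of $R_s$. We shall use the global coordinates
$$w=(w_1,w_2,w_3)=(z_1,\ 2z_2,\ z_3-36\,\bar z_1z_2)$$
on $\C^3$, for which $\zeta_i(K)=iw_i$. From \eqref{forms} we find
\begin{equation}\label{nq}
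\begin{split}
n(w)&:=\sum_i|\zeta_i(K)|^2=|w_1|^2+|w_2|^2+|w_3|^2,\\
q(w)&:=\alpha(K)=9|w_1|^2+4|w_2|^2-\re\left(\bar w_1w_3+9\,\bar w_1^2w_2\right).
\end{split}
\end{equation}
The next lemma provides the first integral and the drift. We agree that $1/\infty=0$.

\begin{lemma}\label{lemdrift}
Let $\Lambda\in(0,\infty]$ and $p\in\R$, and let $z\in\C^3$ be a critical point of $\frac12n+pq$. Then
$$\gamma(s)=\Big(R_sz,\ \big(\tfrac p\Lambda-q(z)\big)s\Big)$$
is a geodesic of $(G_1,g_\Lambda)$. Its drift over the period $2\pi$ is $2\pi\left(\frac p\Lambda-q(z)\right)$.
\end{lemma}
\begin{proof}
Put $h=\sum_i|\zeta_i|^2$, and let $(\xi,p)$ be the momenta conjugate to $(z,t)$. The Hamiltonian is
$$\tfrac12|\xi-p\alpha|_{h^*}^2+\frac{p^2}{2\Lambda}.$$
It does not depend on $t$, so $p$ is a first integral. For fixed $p$, Hamilton's equations say that $z(s)$ is an extremal of
$$\mathcal L(z,v)=\tfrac12h(v,v)+p\,\alpha(v)$$
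and that $\dot t=p/\Lambda-\alpha(\dot z)$.

The Lagrangian $\mathcal L$ is invariant under $R_s$. Hence so is the one-form with components $\pi_i(z)=\partial_{v_i}\mathcal L(z,K(z))$, where we now use real coordinates and sum over repeated indices. This means that $K^j\partial_j\pi_i=-\pi_j\partial_iK^j$. Along an orbit of $K$ we obtain
$$\frac d{ds}\partial_{v_i}\mathcal L-\partial_{z_i}\mathcal L=-\pi_j\partial_iK^j-\partial_{z_i}\mathcal L=-\partial_i\big[\mathcal L(z,K(z))\big].$$
The function in brackets is $\frac12n+pq$, which is invariant under $R_s$. So the orbit of a critical point is an extremal. Finally, $\alpha(\dot z)=q(z)$ along this orbit.
\end{proof}

\begin{example}
The same computation applies to $\H^1=\C\times\R$, with $\alpha=\im(\bar z\,dz)$ and $R_sz=e^{is}z$. Here $n=q=|z|^2$, and a critical point $z\neq0$ requires $p=-\frac12$. The drift is $-2\pi\left(\frac1{2\Lambda}+|z|^2\right)$. It has a strict sign, like the drift in \cite[Lemma 3.2]{GMT}. The function $q$ in \eqref{nq} differs from this one in that it mixes the degrees two and three.
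\end{example}

In step two no cancellation is possible. The proof is the dilation argument used for Carnot groups in \cite{LP}.

\begin{lemma}\label{lemtwo}
Let $G$ be simply connected and nilpotent of step at most two, with a left-invariant Riemannian or subRiemannian metric. Then every non-constant geodesic is injective.
\end{lemma}
\begin{proof}
Let $\mathcal H\subseteq\mathfrak g$ be the horizontal space and let $\mathfrak z=[\mathfrak g,\mathfrak g]$. Let $\mathfrak v$ be the orthogonal complement of $\mathcal H\cap\mathfrak z$ in $\mathcal H$. Since $\mathcal H$ generates $\mathfrak g$, we have $\mathfrak g=\mathfrak v\oplus\mathfrak z$. Multiplication by $r>0$ on $\mathfrak v$ and by $r^2$ on $\mathfrak z$ defines an automorphism $\delta_r$ of $G$ that preserves $\mathcal H$.

Suppose that a non-constant geodesic arc $\gamma$ begins and ends at the same point, which we may take to be the identity. The curves $\delta_r\gamma$ are horizontal and have the same endpoints. Their energy is $r^2E_1+r^4E_2$, with $E_1,E_2\geq0$ and $E_1+E_2>0$. This function is not critical at $r=1$, a contradiction.
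\end{proof}

\section{Curves with vanishing drift}\label{sec3}

\subsection{Closed geodesics in $G_1$}

At the real points $w=(x,y,u)$ the functions in \eqref{nq} are
\begin{equation}\label{real}
n=x^2+y^2+u^2,\qquad q=9x^2+4y^2-xu-9x^2y.
\end{equation}
We exhibit a curve of critical points along which $q$ changes sign.

\begin{lemma}\label{lemfamily}
For $p\in[1,6]$ let $w(p)=(x,y,u)$ be given by
$$y=\frac{1+18p-p^2}{18p},\qquad x=\sqrt{\frac{(1+8p)\,y}{9p}},\qquad u=px.$$
Then $x,y>0$, the point $w(p)$ is critical for $\frac12n+pq$ on $\C^3$, and
\begin{equation}\label{qp}
q(w(p))=\frac{y}{18p^2}\left(-12p^3+71p^2-4p-1\right).
\end{equation}
\end{lemma}
\begin{proof}
Both $n$ and $q$ are invariant under complex conjugation. Their derivatives in the imaginary directions therefore vanish at real points. By \eqref{real}, the remaining equations are
$$x+p(18x-u-18xy)=0,\qquad y+p(8y-9x^2)=0,\qquad u-px=0,$$
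and $w(p)$ solves them. Since $9-p-9y=-\frac{1+p^2}{2p}$, we have
$$q=x^2(9-p-9y)+4y^2=y\left(4y-\frac{(1+8p)(1+p^2)}{18p^2}\right),$$
which is \eqref{qp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgeo}]
By Lemmas \ref{lemdrift} and \ref{lemfamily}, each $p\in[1,6]$ gives a non-constant geodesic whose projection to $\C^3$ is $2\pi$-periodic. Its drift is
$$D(p)=2\pi\left(\frac p\Lambda-q(w(p))\right).$$
We have $w(1)=(1,1,1)$ and $q(w(1))=3$. Hence $D(1)\leq0$ when $\Lambda\geq\frac13$. At $p=6$ the cubic in \eqref{qp} equals $-61$, so $D(6)>0$. Thus $D$ has a zero, and the corresponding geodesic is closed.

For $\Lambda=\frac13$ we have $D(1)=0$. The point $w=(1,1,1)$ is $z=(1,\frac12,19)$, which gives \eqref{explicit}. The last assertion of the theorem follows from Lemma \ref{lemtwo}.
\end{proof}

\begin{remark}
The curve \eqref{explicit} can also be checked directly. Put $h_i=\zeta_i(\dot\gamma)$ and $p=\Lambda\theta(\dot\gamma)$. By \eqref{struct}, the geodesic equations are $\dot p=0$ and
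$$\dot h_1=-18h_2\bar h_3-ip(18h_1-h_3),\qquad \dot h_2=18h_1h_3-16iph_2,\qquad \dot h_3=iph_1.$$
Along \eqref{explicit} we have $h_1=h_3=ie^{is}$, $h_2=ie^{2is}$ and $\theta(\dot\gamma)=3$. So $p=1$, and the equations hold.
\end{remark}

\begin{corollary}\label{cor}
Closed geodesics occur for left-invariant Riemannian metrics on simply connected nilpotent groups of every dimension $N\geq7$. They occur in step $s$ if and only if $s\geq3$. Moreover, there is a compact seven-dimensional nilmanifold, with a locally homogeneous metric, that has a contractible non-constant closed geodesic.
\end{corollary}
\begin{proof}
For the existence statements in higher dimension and step, take the Riemannian product of $(G_1,g_{1/3})$ with $\R^{N-7}$, or with a simply connected nilpotent group of step $s$. The steps $s\leq2$ are excluded by Lemma \ref{lemtwo}. The structure constants in \eqref{struct} are rational, so $G_1$ has a cocompact lattice by Malcev's criterion. The projection of \eqref{explicit} to the quotient is contractible.
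\end{proof}

\subsection{Hypersurfaces of constant mean curvature}

We look for hypersurfaces invariant under $\T^m$. Throughout this subsection $(m,\Lambda)$ is either $(1,\frac13)$ or $(2,\infty)$. We write $n_j=n(w^j)$ and $q_j=q(w^j)$, and we let $K_j$ be the generator of the $j$-th circle. The torus acts freely on
$$U=\{w_1^j\neq0\text{ and }q_j\neq0\text{ for all }j\}.$$
We have $U\cong\T^m\times Y$, where $Y$ is the slice of $U$ on which all the $w_1^j$ are real and positive. The dimension of $Y$ is $d=5m+1$.

The following reduction is in the spirit of Hsiang and Lawson \cite{HL}. What matters for us is that the quotient is Riemannian even when $\Lambda=\infty$.

\begin{lemma}\label{lemred}
There are a Riemannian metric and a smooth function $\varrho>0$ on $Y$ with the following property. If $S\subset Y$ is the smooth boundary of a relatively compact domain, then $\Sigma=\T^m\times S$ has no characteristic points, and
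\begin{equation}\label{Hred}
H_\Sigma=H_S+\partial_\nu\log\varrho,
\end{equation}
where $\nu$ is the outer unit normal of $S$. Up to a constant factor,
\begin{equation}\label{rho}
\varrho^2=n_1+\tfrac13q_1^2\quad\text{if }m=1,\qquad\quad \varrho^2=q_1^2n_2+q_2^2n_1\quad\text{if }m=2.
\end{equation}
\end{lemma}
\begin{proof}
We identify functions on $Y$ with invariant functions on $U$. The expression $|\nabla_Hf|^2$ then defines a quadratic form on $T^*Y$, which is clearly positive definite if $\Lambda<\infty$. If $\Lambda=\infty$ and $\nabla_Hf=0$ at a point, then $df$ is a multiple of $\theta$ there. Since $df(K_1)=0$ and $\theta(K_1)=q_1\neq0$, we get $df=0$. So in both cases the form is the cometric of a Riemannian metric on $Y$, and $\Sigma$ has no characteristic points.

Define $\varrho$ by requiring that the push-forward of the Lebesgue measure be $\varrho\,d{\rm vol}_Y$. The field $\nabla_Hf/|\nabla_Hf|$ is invariant and projects to $\nabla f/|\nabla f|$. Testing against invariant functions, we see that an invariant field with projection $V$ has divergence $\varrho^{-1}\dv_Y(\varrho V)$. This gives \eqref{Hred}.

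For any finite $\Lambda$, the projection $U\to Y$ is a Riemannian submersion, and the volume of $g_\Lambda$ is $\sqrt\Lambda$ times the Lebesgue measure. Hence
$$\varrho^2=\frac{(2\pi)^{2m}}\Lambda\det\big(g_\Lambda(K_i,K_j)\big),\qquad g_\Lambda(K_i,K_j)=n_i\delta_{ij}+\Lambda q_iq_j.$$
This proves the first formula in \eqref{rho}. For $m=2$ the determinant is $n_1n_2+\Lambda(q_1^2n_2+q_2^2n_1)$. The cometrics on $Y$ converge as $\Lambda\to\infty$, so the second formula follows in the limit.
\end{proof}

The map $(z,t)\mapsto(\bar z,-t)$ is an isometry of $G_m$. When $m=2$, so is the exchange of the two factors. These maps normalize the torus and preserve $Y$. They generate a finite group $\Gamma$ of isometries of $Y$ that preserves $\varrho$. Its fixed set $F$ consists of the points of $Y$ where $t=0$ and all the $w^j$ equal one and the same real vector $(x,y,u)$.

\begin{lemma}\label{lemnondeg}
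The point $(1,1,1)$ is a non-degenerate critical point of $\varrho|_F$.
\end{lemma}
\begin{proof}
Let $\mathbf 1$ be the column vector $(1,1,1)$. At this point \eqref{real} gives
$$n=q=3,\qquad\nabla n=2\cdot\mathbf 1,\qquad\nabla q=-\mathbf 1,$$
and
$$M:=I+\nabla^2q=\begin{pmatrix}1&-18&-1\\-18&9&0\\-1&0&1\end{pmatrix}.$$
We have $\det M=-324$ and $M^{-1}\mathbf 1=\frac19(-1,-1,8)$. Therefore
\begin{equation}\label{det}
\det\left(M+c\,\mathbf 1\mathbf 1^{\top}\right)=-324\left(1+\tfrac23c\right)\qquad\text{for all }c\in\R.
\end{equation}

If $m=1$, then $\varrho^2$ is a multiple of $n+\frac13q^2$. The gradient of this function vanishes at $\mathbf 1$, and its Hessian there is $2(M+\frac13\mathbf 1\mathbf 1^{\top})$.

If $m=2$, then $\log\varrho^2$ equals $\log n+\log q^2$ on $F$, up to an additive constant. The gradient again vanishes at $\mathbf 1$, and the Hessian is $\frac23(M-\mathbf 1\mathbf 1^{\top})$.

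Both Hessians are invertible by \eqref{det}.
\end{proof}

It remains to solve \eqref{Hred} with a constant left-hand side. We use a weighted and equivariant form of Ye's construction of small spheres of constant mean curvature \cite{Y}. The resulting hypersurfaces resemble the tubes of Mazzeo and Pacard \cite{MPa}. Their theorem needs a non-degenerate closed geodesic, which a homogeneous space like ours cannot provide, so we give the argument in full.

\begin{lemma}\label{lemspheres}
Let $\Gamma$ be a finite group of isometries of a Riemannian manifold $Y$ of dimension $d\geq2$, with fixed set $F$. Let $\varrho>0$ be smooth and $\Gamma$-invariant, and let $o$ be a non-degenerate critical point of $\varrho|_F$. Then for every small $\e>0$ there is a smooth embedded sphere $S$, bounding a ball near $o$, on which
$$H_S+\partial_\nu\log\varrho=\frac{d-1}\e.$$
\end{lemma}
\begin{proof}
\noindent{\it Step I.} We first rescale the problem. Identify $T_oY$ with $\R^d$. The set $F$ is totally geodesic, and $V=T_oF$ is the space of $\Gamma$-fixed vectors. For $a\in F$ near $o$, let $E_a:\R^d\to T_aY$ be the parallel transport along the short geodesic from $o$ to $a$. It commutes with $\Gamma$. Since $\varrho$ is invariant, the vector
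$$b(a)=E_a^{-1}\nabla\log\varrho(a)$$
lies in $V$. By assumption, $b(o)=0$ and $db(o):V\to V$ is invertible.

Pull back $\varrho$ and the metric by $v\mapsto\exp_a(\e E_av)$, and divide the metric by $\e^2$. On $\{|v|<2\}$ we obtain $\Gamma$-invariant data that depend smoothly on $(\e,a)$, also across $\e=0$. The metric is Euclidean up to $O(\e^2)$. The logarithm of the weight is
$$\log\varrho(a)+\e\langle b(a),v\rangle+O(\e^2).$$

\noindent{\it Step II.} We now apply the implicit function theorem. Fix $\beta\in(0,1)$. Let $\mathcal X$ be the space of $\Gamma$-invariant functions in $C^{2,\beta}(S^{d-1})$ that are $L^2$-orthogonal to the linear functions. Let $\mathcal Y$ be the space of all $\Gamma$-invariant functions in $C^{0,\beta}(S^{d-1})$.

For small $\phi\in\mathcal X$, let $\mathcal M(\e,a,\phi)\in\mathcal Y$ be the weighted mean curvature of the radial graph $\omega\mapsto(1+\phi(\omega))\omega$, computed with the rescaled data. The map $\mathcal M$ is smooth, and $\mathcal M(0,a,0)=d-1$. Hence
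$$\mathcal F(\e,a,\phi)=\frac{\mathcal M(\e,a,\e\phi)-(d-1)}\e$$
extends smoothly to $\e=0$, with
$$\mathcal F(0,a,\phi)=-(\Delta_{S^{d-1}}+d-1)\phi+\langle b(a),\omega\rangle.$$

The operator $\Delta_{S^{d-1}}+d-1$ is an isomorphism from $\mathcal X$ onto the part of $\mathcal Y$ orthogonal to the linear functions. The invariant linear functions are exactly the $\langle v,\omega\rangle$ with $v\in V$. Thus $\mathcal F(0,o,0)=0$, and the differential of $\mathcal F$ in $(a,\phi)$ at this point is an isomorphism from $V\times\mathcal X$ onto $\mathcal Y$.

So for every small $\e$ there is a solution $(a_\e,\phi_\e)$ of $\mathcal F=0$ near $(o,0)$. The function $\phi_\e$ is smooth by elliptic regularity. The image in $Y$ of the radial graph of $\e\phi_\e$ is the required sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcmc}]
By Lemma \ref{lemnondeg} we may apply Lemma \ref{lemspheres} at $o=(1,1,1)\in F$, with $\e=5m/H$ and $H$ large. By Lemma \ref{lemred}, the smooth embedded hypersurface
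$$\Sigma=\T^m\times S\cong\T^m\times S^{5m}$$
has no characteristic points and satisfies $H_\Sigma=H$. The choices $(m,\Lambda)=(1,\frac13)$ and $(2,\infty)$ give (i) and (ii).
\end{proof}

\subsection{The length-minimizing case}

We now prescribe a curve and build the group around it. Groups attached in this way to polynomial one-forms also underlie the description of metabelian geodesic flows in \cite{BLP}. All loops below are rectifiable.

Choose $\beta_1,\beta_2\in(0,1)$ such that $1,\beta_1,\beta_2$ are linearly independent over $\mathbb Q$. Let $P=(\beta_1,0)$ and $Q=(0,\beta_2)$. Let $c$ be the closed polygon in $\R^3$ that runs once counterclockwise over the boundary of the square $[0,1]^2$, rises vertically by one unit at $P$, descends by one unit at $Q$, and is horizontal elsewhere. Its length is $6$.

For a loop $x$ in $\R^3$ put
$$\mathfrak a(x)=\int_xy_1\,dy_2.$$
This signed area is the drift of the lift of $(x_1,x_2)$ to $\H^1$, up to normalization. It is invariant under translations, and $\mathfrak a(c)=1$. Integration by parts gives
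\begin{equation}\label{cont}
|\mathfrak a(x)-\mathfrak a(x')|\leq\|x-x'\|_\infty\big({\rm length}(x)+{\rm length}(x')\big).
\end{equation}

Let $\mathcal A_k$ be the space of polynomial one-forms $A$ on $\R^3$, of degree at most $k$, such that
$$\int_{c+a}A=0\qquad\text{for all }a\in\R^3.$$
This space is finite-dimensional and invariant under translations. The last part of the next proof is the classical Fourier criterion for lattice tilings.

\begin{lemma}\label{leminteger}
If a loop $x$ in $\R^3$ satisfies $\int_xA=0$ for every $A\in\bigcup_k\mathcal A_k$, then $\mathfrak a(x)\in\Z$.
\end{lemma}
\begin{proof}
\noindent{\it Step I.} Given a polynomial $f$, put $f_j(y)=\int_cf(y+y')\,dy_j'$. For fixed indices $i,j$ consider the form $A=f_j\,dy_i-f_i\,dy_j$. Exchanging $y$ and $y'$ shows that
$$\int_{c+a}A=\int_c\int_cf(y+y'+a)\,(dy_i\,dy_j'-dy_j\,dy_i')=0.$$
So $A$ belongs to some $\mathcal A_k$, and the assumption gives
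$$\int_x\int_cf(y+y')\,(dy_i\,dy_j'-dy_j\,dy_i')=0.$$
By uniform approximation, this identity holds for every continuous $f$.

For $l\in\Z^2$ put $\hat x_j(l)=\int_xe^{2\pi i(l_1y_1+l_2y_2)}\,dy_j$, and define $\hat c_j(l)$ in the same way. Taking $f$ to be this exponential, we get
\begin{equation}\label{wedge}
\hat x_i(l)\,\hat c_j(l)=\hat x_j(l)\,\hat c_i(l)\qquad\text{for all }i,j.
\end{equation}
The contributions of opposite sides of the square cancel, so $\hat c_1(l)=\hat c_2(l)=0$. On the other hand, by the choice of $\beta_1$ and $\beta_2$,
$$\hat c_3(l)=e^{2\pi il_1\beta_1}-e^{2\pi il_2\beta_2}\neq0\qquad\text{for }l\neq0.$$
Hence \eqref{wedge} gives $\hat x_1(l)=\hat x_2(l)=0$ for $l\neq0$.

\noindent{\it Step II.} Let $\chi$ be the winding number of the plane loop $(x_1,x_2)$. It is integrable, compactly supported and integer-valued almost everywhere. For smooth $u_1,u_2$ on $\R^2$, Green's formula reads
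$$\int_xu_1\,dy_1+u_2\,dy_2=\int_{\R^2}\chi\,(\partial_1u_2-\partial_2u_1).$$
Put $\hat\chi(l)=\int\chi(y)e^{2\pi il\cdot y}dy$. Then
$$\hat x_1(l)=-2\pi il_2\,\hat\chi(l),\qquad\hat x_2(l)=2\pi il_1\,\hat\chi(l),\qquad\mathfrak a(x)=\hat\chi(0).$$
By Step I, $\hat\chi(l)=0$ for all $l\in\Z^2\smallsetminus\{0\}$. The periodic function $\sum_{l\in\Z^2}\chi(\cdot+l)$ is therefore equal to the constant $\mathfrak a(x)$ almost everywhere. Since it takes integer values, $\mathfrak a(x)\in\Z$.
\end{proof}

Fix a Euclidean norm on the dual space $\mathcal A_k^*$. For a loop $x$, let $D_k(x)\in\mathcal A_k^*$ be the functional $A\mapsto\int_xA$. It will be the drift in our group. For loops of bounded length, finitely many of the conditions in Lemma \ref{leminteger} are enough for an approximate conclusion.

\begin{lemma}\label{lemfinite}
For every $L>0$ there are $k$ and $\delta>0$ with the following property. If a loop $x$ based at the origin has length at most $L$ and $|D_k(x)|<\delta$, then ${\rm dist}(\mathfrak a(x),\Z)<\frac14$.
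\end{lemma}
\begin{proof}
Let $\mathcal K$ be the set of $L$-Lipschitz loops $x:[0,1]\to\R^3$ based at the origin such that ${\rm dist}(\mathfrak a(x),\Z)\geq\frac14$. By \eqref{cont} and the Arzel\`a--Ascoli theorem, $\mathcal K$ is compact in the uniform topology. Each $D_k$ is continuous on $\mathcal K$, because uniform convergence in $\mathcal K$ implies weak$^*$ convergence of the derivatives.

The closed sets $\mathcal K\cap\{D_k=0\}$ decrease with $k$, and their intersection is empty by Lemma \ref{leminteger}. So one of them is empty. For this $k$, the function $|D_k|$ has a positive lower bound $\delta$ on $\mathcal K$. Every loop of length at most $L$ has an $L$-Lipschitz parametrization on $[0,1]$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmin}]
Let $L=6C$, and take $k$ and $\delta$ from Lemma \ref{lemfinite}.

\noindent{\it Step I.} We define the group. Translations act on $\mathcal A_k^*$ by $(\tau_av)(A)=v(A(\cdot+a))$. The operators $\tau_a$ commute and are unipotent. So the law
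$$(a,v')\circ(x,v)=(a+x,\ v'+\tau_av)$$
makes $G=\R^3\times\mathcal A_k^*$ a simply connected nilpotent Lie group.

For $A=\sum_iA_i\,dy_i$, let $e_i(x)\in\mathcal A_k^*$ be the evaluation $A\mapsto A_i(x)$. Since $\tau_ae_i(x)=e_i(x+a)$, the $\mathcal A_k^*$-valued form
$$\Theta=\tau_{-x}\Big(dv-\sum_{i=1}^3e_i(x)\,dx_i\Big)$$
is left-invariant. We give $G$ the left-invariant metric $|dx|^2+\Lambda|\Theta|^2$, where $\Lambda$ is so large that
$$L\,\Lambda^{-1/2}\sup_{|a|\leq L}\|\tau_a\|<\delta.$$

\noindent{\it Step II.} For a loop $\sigma=(x,v)$ in $G$ we write $\mathfrak a(\sigma)=\mathfrak a(x)$. We claim that
\begin{equation}\label{gap}
{\rm length}(\sigma)\leq L\quad\Longrightarrow\quad{\rm dist}(\mathfrak a(\sigma),\Z)<\tfrac14.
\end{equation}
Both conditions are invariant under left translations, so we may assume that $\sigma$ starts at the identity. Then $|x|\leq L$ along $\sigma$, the loop $x$ has length at most $L$, and $\int|\Theta(\dot\sigma)|\leq L\Lambda^{-1/2}$. Since $v$ returns to its initial value,
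$$0=\int_\sigma dv=D_k(x)+\int_\sigma\tau_x\Theta.$$
Hence $|D_k(x)|<\delta$, and Lemma \ref{lemfinite} gives \eqref{gap}.

\noindent{\it Step III.} Let $\mathcal C$ be the class of loops in $G$ of length at most $L$ with $|\mathfrak a-1|\leq\frac14$. By the definition of $\mathcal A_k$ we have $D_k(c)=0$. So the lift of $c$ along which $\Theta=0$ is closed. It has length $6$ and belongs to $\mathcal C$.

Take a sequence in $\mathcal C$ whose lengths tend to the infimum. Translate its loops so that they start at the identity, and parametrize them with constant speed. By the Arzel\`a--Ascoli theorem, the lower semicontinuity of length and \eqref{cont}, a subsequence converges to a shortest loop $\gamma\in\mathcal C$. This loop has length at most $6$, and it is not constant because $\mathfrak a(\gamma)\neq0$.

By \eqref{gap} and \eqref{cont}, every loop of length at most $L$ that is uniformly close to $\gamma$ lies in $\mathcal C$. Thus no loop near $\gamma$ is shorter than $\gamma$. In particular every short subarc is minimizing, including those through the base point, and so $\gamma$ is a smooth closed geodesic.

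Finally, suppose that $\gamma$ could be deformed to a point through loops of length at most $L$. By \eqref{cont}, the area $\mathfrak a$ would vary continuously from a value at least $\frac34$ to $0$. It would then take the value $\frac12$, which contradicts \eqref{gap}. Since $L\geq C\,{\rm length}(\gamma)$, the theorem follows.
\end{proof}

\end{document}
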